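# Gaussian priors on deep ReLU networks adapt at the exact minimax rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The default prior of Bayesian deep learning puts independent Gaussian laws on the parameters of a large, fully connected network. Known optimality results for this prior need an architecture that is tuned to the unknown function or drawn at random. We show that neither is necessary. The main step is a lower bound on the prior mass in which, at a critical value of the variance, redundant layers cost only the logarithm of their number. It yields an oracle inequality for any aggregate satisfying the PAC-Bayes inequality. Together with a new approximation bound, this shows that one Gaussian prior on one fixed network attains the minimax rate over all compositional Hölder classes and all bounded Sobolev balls simultaneously, with no logarithmic factor. The number of parameters may be any power of the sample size. The choice of the variance matters: with the usual value 2/width, the aggregate of a sufficiently deep network is inconsistent.

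## 1. Introduction

A Bayesian neural network is usually specified in two steps. One fixes a fully connected architecture, often with more parameters than observations, and one gives the parameters independent centred Gaussian priors. A basic question is whether the resulting predictor finds the right complexity by itself.

Existing theory gives a positive answer only after the procedure has been modified. The prior is made sparse (Polson and Ročková, 2018) or heavy-tailed (Castillo and Egels, 2025), or the width is chosen from the unknown smoothness or given a prior of its own (Kong and Kim, 2025). Agapiou, Castillo and Egels (2026) note that the available results for deep Gaussian networks all require such tuning, and suggest that depth itself might produce adaptation.

A convenient framework for this question is that of Tinsi and Dalalyan (2021). Given predictors $\bar f_{\boldsymbol w}$, a prior $\pi$ and a temperature $\beta$, they consider any aggregate $\hat f_n$ of the target $f_{\mathbf P}$ such that

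$$
\mathbf E\|\hat f_n-f_{\mathbf P}\|^2_{\mathbb L_2(\mu)}\le C_{\sf PB}\inf_p\Big\{\int\|\bar f_{\boldsymbol w}-f_{\mathbf P}\|^2_{\mathbb L_2(\mu)}\,p(d\boldsymbol w)+\frac\beta nD_{\sf KL}(p\|\pi)\Big\}.\tag{1}
$$

For one hidden layer and a Gaussian prior, they bound the estimation error by the number of parameters divided by $n$, up to a logarithm. After tuning the width, they obtain nearly minimax rates over Sobolev balls for a class of sigmoids, and slower rates for the ReLU. They leave open what can be gained from depth.

We show that depth gives adaptation. Consider the ReLU network with $L$ hidden layers of width $W$ and the prior $\mathcal N(0,\rho_W^2\mathbf I)$, where $\rho_W^2\approx2/W$ is explicit and depends only on $W$. Assume that $W^2L\ge n$, so that the network has about $n$ parameters or more, and that $L$ lies between $\log^2n$ and $\min(2^W,n^A)$ for some fixed $A$. Our main result, Theorem 6, gives

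$$
\mathbf E\|\hat f_n-f_{\mathbf P}\|^2_{\mathbb L_2(\mu)}\le C\Big(\phi_n+\frac{W\log n}{n}\Big),
$$

where $\phi_n$ is the minimax rate of any compositional Hölder class or bounded Sobolev ball containing $f_{\mathbf P}$. The depth does not appear. If $W=n^{o(1)}$, the second term is negligible for all these classes at once. The same holds if the variance is unspecified and receives the usual Gamma hyperprior.

The mechanism is a collapse to rank one. Suppose that the first layers compute a good approximation of $f_{\mathbf P}$ and store it in a single neuron. By homogeneity of the ReLU, the remaining layers then act on this signal essentially as one random multiplication. At the critical variance, the logarithm of the multiplier is a centred random walk, which stays in a usable range with polynomial probability. The redundant layers can therefore be left random.

Section 2 introduces the setting. Section 3 states the prior mass bound and the oracle inequality, and Section 4 gives aggregates to which they apply. Section 5 contains the approximation bounds. Section 6 derives the worst-case risk bounds, examines the role of the variance and reviews related work. Section 7 concludes. All proofs are in the appendix.

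## 2. Preliminaries and notation

### 2.1 General framework and PAC-Bayesian type bounds

Let $\mathcal X=[0,1]^{D_0}$ and let $\mu$ be a probability measure on $\mathcal X$. We write $|\cdot|_p$ for norms of vectors, $\|\cdot\|_{\rm op}$ for the spectral norm and $\|\cdot\|_\infty$ for the supremum norm of a function on $\mathcal X$. The target satisfies $\|f_{\mathbf P}\|_\infty\le B$ for a known $B\ge1$. We say that $\hat f_n$ satisfies the PAC-Bayes bound if (1) holds, the infimum being over all probability measures on the parameter space.

### 2.2 Deep neural networks

Let $\sigma(u)=\max(u,0)$, applied coordinatewise. The network of width $W$ and depth $L$ is

$$
h_0(x)=x,\qquad h_\ell(x)=\sigma\big(G_\ell h_{\ell-1}(x)+b_\ell\big)\in\mathbb R^W,\qquad f_{\boldsymbol w}(x)=a^\top h_L(x)+b_{L+1},
$$

where $\ell=1,\dots,L$. The vector $\boldsymbol w$ collects all the $G_\ell$, all the $b_\ell$ and $a$. The predictor $\bar f_{\boldsymbol w}$ in (1) is $f_{\boldsymbol w}$ clipped to $[-B,B]$. We assume throughout that

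$$W\ge64\qquad\text{and}\qquad L\le2^W.$$

Some condition of the second kind is needed, because at a given input each layer vanishes with prior probability $2^{-W}$.

### 2.3 Gaussian prior distribution

For $\zeta\sim\mathcal N(0,\mathbf I_W)$, define the *critical standard deviation* $\rho_W$ by

$$
\log\rho_W=-\mathbb E\big[\log|\sigma(\zeta)|_2\ \big|\ \sigma(\zeta)\ne0\big].\tag{2}
$$

This is the choice that makes the log-norm of a signal an unbiased random walk across layers. The principle goes back to Sussillo and Abbott (2014); see also Gürbüzbalaban and Hu (2021) and Kogler, Schwarz and Kittle (2026).

**Assumption G.** Under $\pi$, the coordinates of $\boldsymbol w$ are independent centred Gaussians. The entries of $G_2,\dots,G_L$ have variance $\rho^2$, where $\lambda:=\log(\rho/\rho_W)$ satisfies $|\lambda|\le1/8$. All other coordinates have variances in $[1/W,2]$.

By Lemma 8 below, the spherical prior $\mathcal N(0,\rho^2\mathbf I)$ satisfies this assumption whenever $|\lambda|\le1/8$. The variance $\rho^2=2/W$ of He et al. (2015) is allowed, and has $|\lambda|\le6/W$.

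## 3. Oracle inequalities for deep networks with a Gaussian prior

We compare the aggregate with compositions of shallow networks. A *block* with $N\ge1$ neurons is a map

$$
F:\mathbb R^k\to\mathbb R^{k'},\qquad F(z)=\sum_{j=1}^Nc_j\,\sigma(u_j^\top z+t_j).
$$

Its *dimension* is $\max(k,k')$, and we put $\|F\|=2+\sum_j(|c_j|_1+|u_j|_1+|t_j|)$. A *chain* is a composition $g=F_q\circ\dots\circ F_1$ of blocks. If $F_i$ has $N_i$ neurons and dimension $k_i$, we set

$$
\mathsf D=\sum_ik_i(N_i+k_i),\qquad\mathsf K=\sum_ik_i,\qquad\mathsf N=\sum_iN_i,\qquad\Lambda=\prod_i\|F_i\|.
$$

Thus $\mathsf D$ plays the role of the number of parameters of $g$. Every ReLU network is a chain. The numbers $N_i$ may be much larger than $W$.

**Proposition 1.** *There is an absolute constant $C_0$ with the following property. Let Assumption G hold, let $g:\mathbb R^{D_0}\to\mathbb R$ be a chain with $\|g\|_\infty\le B$, let $\varepsilon\in(0,1]$, and put $H=\log(\Lambda WLB/\varepsilon)$. If*

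$$
\max_ik_i\le W/8\qquad\text{and}\qquad L\ge C_0(\mathsf N/W+H),\tag{3}
$$

*then*

$$
\log\frac1{\pi(\|f_{\boldsymbol w}-g\|_\infty\le\varepsilon)}\le C_0\big\{(\mathsf D+W+H)H+W(\mathsf K+B^2)+\lambda^2W^2L\big\}.\tag{4}
$$

When $\lambda=0$, the depth enters (4) only through $\log L$. An argument that constrains each layer separately gives a bound at least linear in $L$.

**Theorem 2.** *Let Assumption G hold and let $\hat f_n$ satisfy (1). Then*

$$
\Big(C_{\sf PB}^{-1}\,\mathbf E\|\hat f_n-f_{\mathbf P}\|^2_{\mathbb L_2(\mu)}\Big)^{1/2}\le\inf_g\Big\{\|g-f_{\mathbf P}\|_{\mathbb L_2(\mu)}+\operatorname{Rem}_n(g)^{1/2}\Big\},
$$

*where the infimum is over the chains with $\|g\|_\infty\le B$ that satisfy (3) for $\varepsilon=1/n$, and*

$$
\operatorname{Rem}_n(g)=\frac1{n^2}+\frac{C_0\beta}n\big\{(\mathsf D+W+H)H+W(\mathsf K+B^2)+\lambda^2W^2L\big\}.
$$

Take for instance $q=1$, with $D_0$ and $B$ fixed, $\lambda=0$, and $\Lambda WL$ polynomial in $n$. The remainder is of order $(N_1+W+\log n)(\log n)/n$. One deep Gaussian aggregate thus competes with shallow networks of all widths up to order $WL$ simultaneously.

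There is no need to compute $\rho_W$ if the variance is given the standard hyperprior of Neal (1996).

**Corollary 3.** *Suppose that $\rho^{-2}$ has a fixed Gamma distribution and that, given $\rho$, $\boldsymbol w\sim\mathcal N(0,\rho^2\mathbf I)$. Then Proposition 1 and Theorem 2 hold for this prior with $\lambda=0$, and with $C_0$ depending on the parameters of the Gamma distribution.*

## 4. Examples of application

### 4.1 Regression with fixed or random design

Let $Y_i=f_{\mathbf P}(X_i)+\xi_i$ for $i=1,\dots,n$. The $X_i\in\mathcal X$ are independent, possibly deterministic, and $\mu$ is the average of their laws. The $\xi_i$ are independent, independent of the design, and satisfy $\mathbf Ee^{u\xi_i}\le e^{\tau^2u^2/2}$ for all $u$. The Gibbs posterior and its mean are

$$
\pi_n(d\boldsymbol w)\propto\exp\Big\{-\frac1\beta\sum_{i=1}^n\big(Y_i-\bar f_{\boldsymbol w}(X_i)\big)^2\Big\}\pi(d\boldsymbol w),\qquad\hat f_n=\int\bar f_{\boldsymbol w}\,\pi_n(d\boldsymbol w).\tag{5}
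$$

The next lemma is standard (Zhang, 2006; Catoni, 2007). We include its short proof for completeness.

**Lemma 4.** *If $\beta>2\tau^2$, the aggregate (5) satisfies (1) with $C_{\sf PB}=(\beta+4B^2)/(\beta-2\tau^2)$. The same bound holds for $\mathbf E\int\|\bar f_{\boldsymbol w}-f_{\mathbf P}\|^2_{\mathbb L_2(\mu)}\pi_n(d\boldsymbol w)$.*

For Gaussian noise of variance $\tau^2$, this covers the tempered posterior with any exponent in $(0,1)$. By the second claim, our risk bounds are also contraction rates for these posteriors.

### 4.2 Other aggregates

Inequality (1) also holds, under suitable conditions, for mirror averaging (Juditsky, Rigollet and Tsybakov, 2008). Moreover, Proposition 1 concerns the supremum norm and does not involve the likelihood. It can therefore be inserted in PAC-Bayes bounds for other losses.

## 5. Approximation bounds

Let $\mathcal H^r_t(B)$ be the set of functions on $[0,1]^t$ whose derivatives of order at most $\lceil r\rceil-1$ are bounded by $B$, those of top order being Hölder with exponent $r-\lceil r\rceil+1$ and constant $B$. Let $\mathcal W^r(B)$ be the set of functions on $\mathcal X$ whose supremum norm and Sobolev norm in $W^r_2$ are at most $B$. For non-integer $r$ we use the Slobodeckij norm.

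Given $n$, $W\le n$ and $S\in[1,n]$, we say that a chain has *cost $O(S)$* if

$$
\begin{gathered}
\max_ik_i\le W/16+C,\qquad\Lambda\le n^C,\qquad\mathsf D\le C(S+W+\log n),\\
\mathsf K\le C(S/W+\log n),\qquad\mathsf N\le C(S/W+W+\log n).
\end{gathered}\tag{6}
$$

Here $C$ may depend on the function class, but not on $n$, $W$, $S$ or the particular function.

**Proposition 5.** *Fix $c>0$ and $r>0$. Let $n$ be large enough, $64\le W\le n$ and $n^c\le S\le n$.*

1. *For every $f\in\mathcal H^r_t(B)$ there is a chain $g$ of cost $O(S)$ with $\sup_{[0,1]^t}|f-g|\le C(S\log n)^{-r/t}$.*
2. *For every $f\in\mathcal W^r(B)$ there is a chain $g$ of cost $O(S)$ with $\|g\|_\infty\le B$ and $\|f-g\|_{\mathbb L_2(dx)}\le C(S\log n)^{-r/D_0}$.*

*The constants may also depend on $c$.*

The factor $\log n$ in these bounds is what removes the logarithms from the risk. In Proposition 1, each parameter costs $\log n$ units of log-mass, so each parameter must carry $\log n$ bits of information about $f$. We achieve this by storing, for each cell of a grid, a Taylor polynomial and the index of the local remainder in a shared dictionary. The dictionary idea comes from the caching construction of Yarotsky (2017) for univariate Lipschitz functions, and from Lupanov's (1958) work on Boolean circuits.

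## 6. Worst-case risk bounds over smoothness classes

### 6.1 Compositional and Sobolev classes

Following Schmidt-Hieber (2020), let $\mathcal G$ be the class of functions $f=f_m\circ\dots\circ f_0$ with the following structure. The map $f_i$ sends $[0,1]^{d_i}$ to $[0,1]^{d_{i+1}}$ for $i<m$, where $d_0=D_0$, and $f_m$ takes values in $[-B,B]$. Each coordinate of $f_i$ depends on $t_i$ of its arguments and, as a function of these, belongs to $\mathcal H^{r_i}_{t_i}(B)$. Put

$$
r_i^*=r_i\prod_{l>i}\min(r_l,1),\qquad\phi_n(\mathcal G)=\max_{0\le i\le m}n^{-2r_i^*/(2r_i^*+t_i)},\qquad\phi_n(\mathcal W^r(B))=n^{-2r/(2r+D_0)}.
$$

These are the minimax rates in regression with Gaussian noise and a design density bounded above and below. For $\mathcal G$, the lower bound is Theorem 3 of Schmidt-Hieber (2020), valid when $B$ is large enough and $t_i\le\min(d_0,\dots,d_{i-1})$. The Sobolev rate is classical (Stone, 1982).

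**Theorem 6.** *Fix $A\ge1$ and suppose that*

$$
W\le n,\qquad W^2L\ge n,\qquad\log^2n\le L\le\min(2^W,n^A).\tag{7}
$$

*Let $\pi$ satisfy Assumption G, or let it be the prior of Corollary 3, in which case we set $\lambda=0$. Let $\hat f_n$ satisfy (1). Let $\mathcal F$ be either a class $\mathcal G$, with $\mu$ arbitrary, or a ball $\mathcal W^r(B)$, with $\mu$ having a bounded density. Then, for all large $n$,*

$$
\sup_{f_{\mathbf P}\in\mathcal F}\mathbf E\|\hat f_n-f_{\mathbf P}\|^2_{\mathbb L_2(\mu)}\le C\,C_{\sf PB}\Big\{\phi_n(\mathcal F)+\frac{W\log n+\lambda^2W^2L}n\Big\}.
$$

*The constant $C$ and the threshold on $n$ depend only on $\mathcal F$, $A$, $\beta$ and, where relevant, the density bound and the Gamma parameters.*

Two special cases are worth stating.

* **Full adaptation.** Take $\lambda=0$ and $W=n^{o(1)}$, for example $W=\lceil\log^2n\rceil$ and any $L$ between $n$ and $n^A$. The risk is $O(\phi_n(\mathcal F))$ for every $\mathcal F$. The prior uses no knowledge of the smoothness or of the compositional structure.
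* **The usual variance.** Take $\rho^2=2/W$. The second term is then at most $(W\log n+36L)/n$. With $W=L=\lceil n^{1/3}\rceil$, the aggregate attains the exact minimax rate on every class for which $\phi_n\ge n^{-2/3}\log n$.

### 6.2 The role of the variance

The variances $2/W$ and $\rho_W^2$ differ by a factor $1+O(1/W)$. At large depth this difference decides between optimality and inconsistency, so the term containing $\lambda$ cannot be dropped.

**Proposition 7.** *In the model of Section 4.1, let the design be i.i.d. with law $\mu$, and let $\hat f_n$ be given by (5) with $\beta$ fixed. Let Assumption G hold with $\rho^2\le2/W$. If $W\le n$ and $L/(nW)\to\infty$, then*

$$
\liminf_{n\to\infty}\mathbf E\|\hat f_n-f_{\mathbf P}\|^2_{\mathbb L_2(\mu)}\ge\operatorname{Var}_\mu(f_{\mathbf P}).
$$

For polylogarithmic widths and $\rho^2=2/W$, Theorem 6 and Proposition 7 locate the loss of consistency at depth $n$, up to logarithmic factors.

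### 6.3 Related work on risk bounds for Bayesian neural networks

Kong and Kim (2025) obtain rates for deep networks with Gaussian weights that are optimal up to a power of $\log n$. Their width is a function of the smoothness, or receives a prior. Castillo and Egels (2025) obtain adaptation on a fixed overparameterised architecture, again up to logarithms, using heavy-tailed weights with a small deterministic scale. Agapiou, Castillo and Egels (2026) treat shallow networks with $p$-exponential weights as $p\to0$. Theorem 6 uses Gaussian weights, a fixed architecture, and has no logarithmic loss. On the other hand, Kong and Kim treat the untempered posterior, and Castillo and Egels cover anisotropic classes and low-dimensional designs, which we do not consider.

Gaussian process priors are polynomially suboptimal on some compositional classes (Giordano, Ray and Schmidt-Hieber, 2022). Since wide Gaussian networks converge to such processes, some dependence on $W$ in Theorem 6 is to be expected. For least squares with a tuned architecture, Ou and Bölcskei (2024) removed the logarithms in the Lipschitz case.

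The result closest to Proposition 1 is due to Nagayasu and Watanabe (2023). For a fixed architecture and a realisable target, they show that the coefficient of $\log n$ in an upper bound on the free energy does not grow with the number of redundant layers. Their proof constrains each of these layers, so its additive constant grows at least linearly with the depth. We borrow their device of switching off redundant neurons through sign conditions. Related volume arguments for interpolating networks appear in Buzaglo et al. (2024) and Madhow and Wang (2026). Our treatment of the unconstrained layers, Lemma 10, uses the sign symmetrisation of Hanin and Nica (2020).

## 7. Conclusion and outlook

A spherical Gaussian prior on a deep ReLU network selects the complexity of the predictor by itself. At the critical variance, or under a Gamma hyperprior, overparameterisation through depth does not affect the rate, and overparameterisation through width adds at most $O(W\log n/n)$.

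Three questions remain open. Lemma 4 requires $\beta>2\tau^2$, so the untempered posterior is not covered. We do not know the sharp dependence of the risk on the width. Finally, our results are statistical and give no bound on the time needed to sample from the posterior.

## Appendix A. Proofs

In Sections A.1 and A.2, $C$ denotes absolute constants. If $Z$ is a centred Gaussian with variance in $[1/W,2]$, its density at $u$ is at least $(4\pi)^{-1/2}e^{-Wu^2/2}$. Hence

$$
\mathbb P(|Z-u|\le\eta)\ge\frac\eta5\,e^{-Wu^2}\qquad\text{for }u\in\mathbb R,\ 0<\eta\le W^{-1/2}.\tag{8}
$$

For $\zeta\sim\mathcal N(0,\mathbf I_W)$, let $K\sim\mathrm{Bin}(W,1/2)$ be its number of positive coordinates. Given $K$, the norm $|\sigma(\zeta)|_2$ has the $\chi_K$ distribution. With $\psi$ the digamma function, we have

$$\mathbb E\log\chi_k^2=\log2+\psi(k/2)\ge\log k-2/k,\qquad\operatorname{Var}(\log\chi_k)=\psi'(k/2)/4\ge1/(2k).$$

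### A.1 Some useful lemmas

**Lemma 8.** *We have $-2^{1-W}\le\log(W\rho_W^2/2)\le11/W$. In particular, $1/W\le\rho^2\le4/W$ whenever $|\lambda|\le1/8$.*

*Proof.* Write $\mathbb E_+$ for the expectation given $K\ge1$, so that $-\log\rho_W^2=\mathbb E_+\log\chi_K^2$. By Jensen's inequality this is at most $\log(W/2)-\log(1-2^{-W})$, which gives the lower bound.

For $k\ge1$ we have $\frac1k\le\frac1{k+1}+\frac3{(k+1)(k+2)}$. Also $\mathbb E\frac1{K+1}\le\frac2W$ and $\mathbb E\frac1{(K+1)(K+2)}\le\frac4{W^2}$. Hence $\mathbb E_+[1/K]\le2/W+13/W^2$. Using $\log K\ge\log(W/2)+1-W/(2K)$, we get

$$
\mathbb E_+\log\chi_K^2\ge\log\frac W2+1-\Big(\frac W2+2\Big)\Big(\frac2W+\frac{13}{W^2}\Big)\ge\log\frac W2-\frac{11}W.\qquad\square
$$

The next lemma rewrites a chain as a network of width $W$ with small activations and stable layers.

**Lemma 9.** *Let $g$ be a chain with $\|g\|_\infty\le B$ and $\max_ik_i\le W/8$. Put $\theta=(6BW^2\Lambda^2)^{-1}$. There are $s\le1+2q+6\mathsf N/W$ maps $\Phi_\ell:\mathbb R^{m_{\ell-1}}\to\mathbb R^{m_\ell}$, each of the form $\sigma\circ(\text{affine})$, with $m_0=D_0$, $m_\ell\le W$ and $m_s=1$, such that:*

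1. *On $\mathcal X$, $\Phi_s\circ\dots\circ\Phi_1=\theta(g+2B)$, and the coordinates of every $\Phi_\ell\circ\dots\circ\Phi_1$ are at most $1/(2W^2)$.*
2. *For $1\le j<\ell\le s$, the map $\Phi_\ell\circ\dots\circ\Phi_{j+1}$ is $4$-Lipschitz for $|\cdot|_\infty$.*
3. *The affine maps have at most $C\mathsf D$ coefficients in total. The sum of their squares, and also $s$, are at most $C(\mathsf K+\mathsf D/W)$.*

*Proof.* Put $\theta_0=(6BW^2)^{-1}$ and $\theta_i=\theta_{i-1}/\|F_i\|^2$, so that $\theta_q=\theta$. Rescale the coefficients of $F_i$ to

$$\bar c_j=c_j/\|F_i\|,\qquad\bar u_j=u_j/\|F_i\|,\qquad\bar t_j=\theta_{i-1}t_j/\|F_i\|.$$

The new block satisfies $\bar F_i(\theta_{i-1}z)=\theta_iF_i(z)$ and

$$
\sum_j|\bar c_j|_1\le1,\qquad\sum_j\big(|\bar u_j|_1+|\bar t_j|/\theta_0\big)\le1.\tag{9}
$$

We say that a layer *stores* a vector $z$ if it contains the neurons $\sigma(z)$ and $\sigma(-z)$. The next layer can then read $z=\sigma(z)-\sigma(-z)$ linearly.

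Layer 1 stores $z=\theta_0x$. To evaluate $\bar F_i$ at a stored $z$, split its neurons into $n_i\le1+3N_i/W$ groups of size at most $W/2$. Start an accumulator at $y=0$, and use two layers for each group.

* The first layer stores $(z,y)$ and computes $\sigma(\bar u_j^\top z+\bar t_j)$ for $j$ in the group.
* The second stores $(z,y')$, where $y'$ is $y$ plus the sum of $\bar c_j\sigma(\bar u_j^\top z+\bar t_j)$ over the group.

For the last group of a block, the second layer stores only $y'$, which becomes the $z$ of the next block. For the last group of the last block, it is the single neuron $\sigma(y'+2B\theta)$. All widths are at most $4k_i+W/2\le W$, and $s=1+2\sum_in_i$.

By (9), all stored vectors and all computed neurons are bounded by $\theta_0$ on $\mathcal X$. The last neuron equals $\theta(g+2B)\le3B\theta_0$. This proves claim 1.

Change the outputs of one layer by at most $e$ each. Then $z$ and $y$ change by at most $2e$. Until the end of the current block $z$ is only copied, so by (9) each computed neuron changes by at most $2e$ and the accumulator by at most $4e$. In each later block the accumulator starts from $0$, and by (9) no quantity changes by more than the input of the block. This proves claim 2.

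A group of size $m$ in block $i$ uses at most $Ck_i(k_i+m)$ coefficients, and by (9) the sum of their squares is at most $Ck_i$. Since $k_i\le W$, we have $\sum_ik_i(k_in_i+N_i)\le C\mathsf D$ and $\sum_ik_in_i\le\mathsf K+3\mathsf D/W$. Layer 1 obeys the same bounds. This proves claim 3. $\square$

The following lemma is the key step. It shows that unconstrained layers transmit a large scalar signal affinely, with polynomial probability. We write $e_1$ for the first basis vector of $\mathbb R^W$.

**Lemma 10.** *Let $1\le M\le L$. Consider $M$ consecutive layers of width $W$ with independent centred Gaussian parameters, the weights having variance $\rho_W^2$ and the biases variance at most $2$. There is an absolute constant $C_1$ such that the following event has probability at least $1/\Gamma$, where $\Gamma=(WL)^{C_1}$. There are $v,c\in\mathbb R^W$ with $1\le|v|_2\le\Gamma$ and $|c|_2\le\Gamma$ such that the $M$ layers map $\gamma e_1$ to $\gamma v+c$ for every $\gamma\ge\Gamma$.*

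*Proof.* Denote the parameters by $(G_t,b_t)$, $t=1,\dots,M$. Put $v_0=e_1$ and $v_t=\sigma(G_tv_{t-1})$.

*Step 1: the norm of $v_t$.* Given the past and $v_{t-1}\ne0$, the vector $G_tv_{t-1}/(\rho_W|v_{t-1}|_2)$ is standard Gaussian. Hence all the $v_t$ are nonzero with probability $(1-2^{-W})^M\ge1/4$. Conditionally on this event, $\log|v_t|_2$ is a random walk. Its i.i.d. steps $Z_t$ have the law of $\log(\rho_W\chi_K)$ given $K\ge1$, and they are centred by (2).

Since $W^{-1/2}\le\rho_W\le1$, comparison with $\chi_1$ and $\chi_W$ gives $\mathbb P(|Z_t|>y)\le2\sqrt We^{-y}$. Thus $\mathbb EZ_t^4\le48\sqrt W$. Conditioning on $K$ gives $\mathbb EZ_t^2\ge1/(2W)$. The sum $\Sigma=Z_1+\dots+Z_M$ therefore satisfies $\mathbb E\Sigma^2\ge M/(2W)$ and $\mathbb E\Sigma^4\le144M^2\sqrt W$. As $\Sigma$ is centred, the Cauchy–Schwarz and Hölder inequalities give

$$
\min\{\mathbb P(\Sigma>0),\mathbb P(\Sigma<0)\}\ge\frac{(\mathbb E|\Sigma|)^2}{4\,\mathbb E\Sigma^2}\ge\frac{(\mathbb E\Sigma^2)^2}{4\,\mathbb E\Sigma^4}\ge W^{-5}.
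$$

Let $(Z_t')$ be an independent copy of $(Z_t)$. The sums $\Sigma_j=Z_1'+\dots+Z_j'+Z_{j+1}+\dots+Z_M$ all have the law of $\Sigma$. Suppose that $\Sigma_0<0<\Sigma_M$ and that all the $|Z_t|$ and $|Z_t'|$ are at most $y/2$. Then the first nonnegative $\Sigma_j$ lies in $[0,y]$. Taking $y=2\log(8LW^{11})$, we obtain

$$
M\,\mathbb P(0\le\Sigma\le y)\ge W^{-10}-4M\sqrt We^{-y/2}\ge W^{-10}/2.
$$

If $\Sigma\ge0$, some cyclic shift of the steps has only nonnegative partial sums: start just after a minimum of the walk. All $M$ shifts have the same law. It follows that the event

$$
\mathcal A=\big\{|v_t|_2\ge1\text{ for all }t,\ \ |v_M|_2\le e^y\big\}
$$

has probability at least $p_0=(8L^2W^{10})^{-1}$.

*Step 2: no direction grows much faster than $v_t$.* Let $E_1,\dots,E_M$ be independent diagonal matrices of uniform signs, independent of the layers, and let $E_0=\mathbf I$. Let $\Pi_t$ be the diagonal $0$–$1$ matrix marking the positive coordinates of $G_tv_{t-1}$. If $v_{t-1}=0$, put $\Pi_t=(\mathbf I+E_t)/2$ instead. Define

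$$J_{u,t}=\Pi_tG_t\cdots\Pi_{u+1}G_{u+1},\qquad J_{t,t}=\mathbf I,$$

so that $v_t=J_{u,t}v_u$.

Put $\tilde G_t=E_tG_tE_{t-1}$. Given $(G_u,E_u)_{u<t}$, the matrix $\tilde G_t$ has i.i.d. $\mathcal N(0,\rho_W^2)$ entries and is independent of $E_t$. Since $G_tv_{t-1}=E_t(\tilde G_tE_{t-1}v_{t-1})$, the matrix $\Pi_t$ is uniformly distributed given the past and $\tilde G_t$. Hence all the matrices $\tilde G_t$ and $\Pi_t$ are independent. Diagonal matrices commute, so

$$
\tilde J:=E_tJ_{u,t}E_u=\Pi_t\tilde G_t\cdots\Pi_{u+1}\tilde G_{u+1}.
$$

For $u<t$, the law of $\tilde J$ is invariant under right multiplication by orthogonal matrices. Moreover $\tilde J$ is independent of $E_uv_u=\Pi_u\tilde G_u\cdots\Pi_1\tilde G_1e_1$.

Given $v_u\ne0$, the pair $(|v_t|_2/|v_u|_2,\|J_{u,t}\|_{\rm op})$ therefore has the law of $(|\tilde J\omega|_2,\|\tilde J\|_{\rm op})$, where $\omega$ is uniform on the sphere and independent of $\tilde J$. The component of $\omega$ along a top right singular vector of $\tilde J$ has density at most $\sqrt W/2$. Thus, for $\delta\in(0,1)$,

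$$
\mathbb P\big(|v_t|_2<\delta\|J_{u,t}\|_{\rm op}|v_u|_2\big)\le\delta\sqrt W.
$$

We also have $\mathbb P(|(G_tv_{t-1})_j|<\delta|v_{t-1}|_2)\le\delta\sqrt W$, $\mathbb E\|G_t\|_{\rm op}\le W$ and $\mathbb E|b_t|_2\le\sqrt{2W}$. By the union bound and Markov's inequality, outside an event of probability $4L^2W^2\delta$ the following hold for all $u\le t$ and all $j$:

$$
\|J_{u,t}\|_{\rm op}|v_u|_2\le\frac{|v_t|_2}\delta,\qquad|(G_tv_{t-1})_j|\ge\delta|v_{t-1}|_2,\qquad\|G_t\|_{\rm op}\le\frac1\delta,\qquad|b_t|_2\le\frac1\delta.\tag{10}
$$

Take $\delta=p_0/(8L^2W^2)$. Then $\mathcal A$ and (10) hold together with probability at least $p_0/2$.

*Step 3: the biases.* On this event, define $c_0=0$ and $c_t=\Pi_t(G_tc_{t-1}+b_t)$. Then $c_t=\sum_{u=1}^tJ_{u,t}\Pi_ub_u$. By (10) and $|v_u|_2\ge1$,

$$
|c_t|_2\le L\delta^{-2}|v_t|_2,\qquad|G_tc_{t-1}+b_t|_2\le2L\delta^{-3}|v_{t-1}|_2.
$$

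If $\gamma>2L\delta^{-4}$, each coordinate of $\gamma G_tv_{t-1}+G_tc_{t-1}+b_t$ thus has the sign of the same coordinate of $G_tv_{t-1}$. Layer $t$ therefore maps $\gamma v_{t-1}+c_{t-1}$ to $\gamma v_t+c_t$. Take $v=v_M$ and $c=c_M$. The numbers $2/p_0$, $L\delta^{-2}e^y$ and $3L\delta^{-4}$ are all at most $(WL)^{C_1}$ for a suitable $C_1$. $\square$

### A.2 Proof of Proposition 1

*Step 0: reduction to $\lambda=0$.* Let $\pi_0$ be the prior obtained by giving the entries of $G_2,\dots,G_L$ variance $\rho_W^2$ and leaving the other variances unchanged. Each of these entries contributes to $\int(d\pi_0/d\pi)^2d\pi$ the factor $e^{2\lambda}(2e^{2\lambda}-1)^{-1/2}$, which is at most $e^{5\lambda^2}$ for $|\lambda|\le1/8$. By the Cauchy–Schwarz inequality,

$$\pi(\mathcal E)\ge\pi_0(\mathcal E)^2e^{-5\lambda^2W^2L}$$

for every event $\mathcal E$. We may therefore assume that $\lambda=0$.

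Let $s,\theta,\Phi_\ell$ be given by Lemma 9 and $\Gamma$ by Lemma 10. Put

$$
\eta=\frac{\varepsilon\theta}{32LW},\qquad T=\Big\lceil\log_2\frac{16\Gamma}{\theta\varepsilon}\Big\rceil.
$$

The quantities $\log(1/\eta)$, $\log\Gamma$, $T$ and $q\le\log_2\Lambda$ are all at most $CH$. Hence (3) implies $s+T<L$ if $C_0$ is large enough. We impose conditions on four disjoint groups of parameters.

*Step 1: the first $s$ layers compute $g$.* Call the first $m_\ell$ neurons of layer $\ell$ *active*, and regard the inputs as active. We require the following.

* For each active neuron, the bias and the weights coming from active neurons are within $\eta$ of the coefficients of $\Phi_\ell$.
* For each other neuron of layer 1, the bias and all weights are negative.
* For each other neuron of layers $2,\dots,s$, the bias is at most $-W^{-1/2}$, and the weights coming from active neurons have $\ell_1$-norm at most $2W$.

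The third requirement has probability at least $\frac12\mathbb P(\mathcal N(0,1)\le-1)\ge1/13$ per neuron. By (8) and claim 3 of Lemma 9, the three requirements together have probability at least $\exp\{-C(\mathsf DH+W\mathsf K)\}$.

Let $p_\ell(x)$ be the output of the active neurons of layer $\ell$. We show by induction that, on $\mathcal X$, the other neurons vanish and

$$
|p_\ell-\Phi_\ell\circ\dots\circ\Phi_1|_\infty\le4\ell(W+1)\eta\le\varepsilon\theta/4.\tag{11}
$$

The inactive neurons of layer 1 vanish because $x\ge0$. If the claim holds for layer $\ell-1\ge1$, then $|p_{\ell-1}|_\infty\le W^{-2}$ by claim 1 of Lemma 9. The inactive neurons of layer $\ell$ then have pre-activation at most $2/W-W^{-1/2}<0$. For every $j\le\ell$ we have $|p_j-\Phi_j(p_{j-1})|_\infty\le(W+1)\eta$, where $p_0=x$. A telescoping sum and claim 2 of Lemma 9 now give (11).

*Step 2: the next $T$ layers amplify.* In each of these layers, we require the first neuron to have bias in $[0,\eta]$ and a weight in $[2,3]$ from the previous first neuron. For every other neuron, we require its bias and its weight from the previous first neuron to be negative. By (8), this has probability at least $\exp\{-CT(W+H)\}$.

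Let $R\in[2^T,3^T]$ be the product of the $T$ weights. Then $h_{s+T}(x)=R(p_s(x)+\eta')e_1$ for some $\eta'\in[0,\eta]$. Put $\alpha=1/(R\theta)$. By (11) and the choice of $T$,

$$
h_{s+T}(x)=\frac{\tilde g(x)}\alpha\,e_1,\qquad\|\tilde g-g-2B\|_\infty\le\frac\varepsilon2,\qquad3^{-T}\le\alpha\le\frac\varepsilon{16\Gamma}.
$$

In particular, $1/2\le\tilde g\le4B$ and $\tilde g/\alpha\ge\Gamma$ on $\mathcal X$.

*Step 3: the remaining hidden layers transmit.* Apply Lemma 10 to the last $L-s-T$ hidden layers. With probability at least $1/\Gamma$,

$$h_L(x)=\tilde g(x)\,v/\alpha+c\qquad\text{for all }x\in\mathcal X.$$

*Step 4: the output layer rescales.* Conditionally on the hidden layers, we require

$$
\Big|a-\frac{\alpha v}{|v|_2^2}\Big|_\infty\le\frac{\alpha\varepsilon}{32B\Gamma\sqrt W},\qquad|b_{L+1}+2B|\le\frac\varepsilon{8\sqrt W}.
$$

Since $\alpha/|v|_2\le1$ and $\alpha\ge3^{-T}$, (8) shows that this has probability at least $\exp\{-CW(H+B^2)\}$. It implies $|a^\top v/\alpha-1|\le\varepsilon/(32B)$ and $|a^\top c|\le2\alpha\Gamma\le\varepsilon/8$. Therefore, on $\mathcal X$,

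$$
|f_{\boldsymbol w}-g|\le\tilde g\,\Big|\frac{a^\top v}\alpha-1\Big|+|a^\top c|+|b_{L+1}+2B|+|\tilde g-g-2B|\le\frac{3\varepsilon}8+\frac\varepsilon2<\varepsilon.
$$

Multiplying the four probabilities gives (4). $\square$

### A.3 Proofs of Theorem 2 and Corollary 3

In (1), take for $p$ the prior conditioned on $\mathcal E=\{\|f_{\boldsymbol w}-g\|_\infty\le1/n\}$. Then $D_{\sf KL}(p\|\pi)=-\log\pi(\mathcal E)$, which is bounded by Proposition 1. Clipping does not increase the distance to $g$, so

$$\|\bar f_{\boldsymbol w}-f_{\mathbf P}\|_{\mathbb L_2(\mu)}\le\|g-f_{\mathbf P}\|_{\mathbb L_2(\mu)}+1/n\qquad\text{on }\mathcal E.$$

Theorem 2 follows from $\sqrt{(u+v)^2+w}\le u+\sqrt{v^2+w}$ for $u,v,w\ge0$.

For the corollary, restrict $\rho$ to the set where $|\lambda|\le1/(W\sqrt L)$. There Assumption G holds and $\lambda^2W^2L\le1$. By Lemma 8, the corresponding values of $\rho^{-2}$ form a subinterval of $[1,W]$ of length at least $L^{-1/2}$. A fixed Gamma density is at least $e^{-CW}$ on $[1,W]$. The restriction thus adds at most $CW+\log L$ to the right-hand side of (4), which is absorbed in $C_0$. $\square$

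### A.4 Proof of Lemma 4

Put $\Delta_{\boldsymbol w}=\bar f_{\boldsymbol w}-f_{\mathbf P}$, $\kappa=1-2\tau^2/\beta$ and

$$r_{\boldsymbol w}=\sum_i\big(\Delta_{\boldsymbol w}(X_i)^2-2\xi_i\Delta_{\boldsymbol w}(X_i)\big),$$

so that $\pi_n\propto e^{-r_{\boldsymbol w}/\beta}\pi$. Integrate over the noise, and then use $e^{-u}\le1-u/(1+u_0)$ for $0\le u\le u_0=4B^2/\beta$. This gives

$$
\mathbf Ee^{-r_{\boldsymbol w}/\beta}\le\prod_i\mathbf Ee^{-\kappa\Delta_{\boldsymbol w}(X_i)^2/\beta}\le e^{-\varphi_{\boldsymbol w}},\qquad\varphi_{\boldsymbol w}:=\frac{n\|\Delta_{\boldsymbol w}\|^2_{\mathbb L_2(\mu)}}{\beta C_{\sf PB}}.
$$

By Jensen's inequality,

$$
\int\varphi_{\boldsymbol w}\,d\pi_n\le\log\int e^{\varphi_{\boldsymbol w}-r_{\boldsymbol w}/\beta}d\pi-\log\int e^{-r_{\boldsymbol w}/\beta}d\pi.
$$

The first term on the right has nonpositive expectation. For every $p$, the second is at most $\beta^{-1}\int r_{\boldsymbol w}\,dp+D_{\sf KL}(p\|\pi)$, and $\mathbf Er_{\boldsymbol w}=n\|\Delta_{\boldsymbol w}\|^2_{\mathbb L_2(\mu)}$. This proves the second claim. The first follows by convexity. $\square$

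### A.5 Proof of Proposition 5

From now on, constants may depend on the function class and on $c$. *Polynomial* means at most $n^C$, and *negligible* means at most any prescribed fixed negative power of $n$.

**Combining chains.** The quantities $\mathsf D,\mathsf K,\mathsf N$ and $\log\Lambda$ add under composition. A chain can carry a bounded number of extra variables unchanged, by adding two neurons per variable to each block. This increases each $k_i$ by a constant. Since $\|F_i\|\ge2$, it multiplies $\mathsf D,\mathsf K,\mathsf N$ and $\log\Lambda$ by at most a constant. Hence a computation with a bounded number of variables and a bounded number of operations of cost $O(S)$ has cost $O(S)$. We use four such operations.

*(a) Elementary maps.* Affine maps with polynomial coefficients, maxima and minima of a bounded number of variables need a bounded number of neurons. So do clipping and medians.

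*(b) Integer part.* Let $K\le CS$ and let $1/\delta$ be polynomial. We can compute $\lfloor z\rfloor$ for all $z\in[0,K)$ whose fractional part $\{z\}$ is at most $1-\delta$. Indeed, put $m=\lceil\sqrt K\rceil$, $\delta'=\delta/m$ and

$$
I(z)=\sum_{j=1}^{m-1}\Big[\sigma\Big(\frac{z-j}{\delta'}+1\Big)-\sigma\Big(\frac{z-j}{\delta'}\Big)\Big].
$$

Then $I(z)=\lfloor z\rfloor$ for $z\in[0,m)$ with $\{z\}\le1-\delta'$. For the required values of $z$, it follows that $\lfloor z\rfloor=mI(z/m)+I(z-mI(z/m))$. This uses $O(\sqrt S)$ neurons in blocks of bounded dimension, and $\sqrt S\le S/W+W$.

*(c) Tables.* Let $y_0,\dots,y_{K-1}$ be polynomially bounded, with $K\le CS$. We can map each integer $j\in[0,K)$ to $y_j$. Put $k=\min(\lceil K/W\rceil,\lfloor W/16\rfloor)$ and $R=\lceil K/k\rceil$, and pad the table with zeros to length $kR$. Compute $i=\lfloor(j+1/2)/k\rfloor$ by (b), and put $l=j-ki$.

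Define the increments $d_{i,0}=y_{ki}$ and $d_{i,u}=y_{ki+u}-y_{ki+u-1}$ for $1\le u<k$. By linear interpolation, one block with $R$ neurons maps $i$ to $(d_{i,u})_{u<k}\in\mathbb R^k$. Let $Y$ be the largest of all the $|d_{i,u}|$. A second block, with $2k$ neurons, returns

$$
\sum_{u=0}^{k-1}\Big[\sigma\big(d_{i,u}+Y(2l-2u+1)\big)-\sigma\big(Y(2l-2u+1)\big)\Big]=\sum_{u\le l}d_{i,u}=y_j.
$$

The bounds (6) hold because $k(R+k)\le C(K+W)$, $k\le K/W+1$ and $R+k\le C(K/W+W)$.

*(d) Products.* Let $\Theta(z)=2\sigma(z)-4\sigma(z-1/2)$. On $[0,1]$, the function $z-\sum_{j\le m}4^{-j}\Theta^{\circ j}(z)$ is within $4^{-m-1}$ of $z^2$ (Yarotsky, 2017, Proposition 2). It is computed by $m$ blocks of bounded size and norm. With $m=O(\log n)$, rescaling and the identity $4uv=|u+v|^2-|u-v|^2$, we can multiply polynomially bounded numbers with negligible error.

**A two-level representation.** Let $K,J,M$ be positive integers with $K^t+MJ^t\le CS$. Let $\varphi_0,\dots,\varphi_{M-1}$ be functions on $[0,1)^t$ that are constant on the half-open cubes of the grid of mesh $1/J$. Consider

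$$
\Psi(j+u)=Q_j(u)+s_j\,\varphi_{\iota(j)}(u),\qquad j\in\{0,\dots,K-1\}^t,\quad u\in[0,1)^t.\tag{12}
$$

Here the $Q_j$ are polynomials of degree less than $r$, the $s_j$ are real, and $\iota(j)\in\{0,\dots,M-1\}$. Assume that all coefficients and values are polynomially bounded. If $1/\delta$ is polynomial, then a chain of cost $O(S)$ computes $\Psi(z)$ with negligible error at all $z\in[0,K)^t$ such that

$$
\{Jz_i\}\le1-\delta\qquad\text{for }i=1,\dots,t.\tag{13}
$$

Indeed, (13) implies $\{z_i\}\le1-\delta/J$. So (b) gives $j=\lfloor z\rfloor$, then $u=z-j$ and $\lfloor Ju\rfloor$. Multi-indices are converted to integers by affine maps. By (c) we read $s_j$, $\iota(j)$ and the coefficients of $Q_j$ from tables of length $K^t$. We then read $\varphi_{\iota(j)}(u)$ from a table of length $MJ^t$. A bounded number of products completes the computation.

**The dictionary.** The unit ball of $\mathcal H^r_t$ in the supremum norm, and the unit ball of $W_2^r([0,1]^t)$ in $\mathbb L_2$, have $\epsilon$-nets of cardinality at most $\exp(C\epsilon^{-t/r})$ (Kolmogorov and Tikhomirov, 1959; Birman and Solomjak, 1967). The nets may be taken inside the balls. Choose $\epsilon=(C_2/\log n)^{r/t}$, with $C_2$ so large that the cardinality $M$ is at most $n^{c/2}\le\sqrt S$.

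Put $J=\lceil\epsilon^{-1/\min(r,1)}\rceil$, and replace each element of the net by its averages over the cubes of side $1/J$. This moves it by at most $CJ^{-\min(r,1)}\le C\epsilon$, by Hölder continuity in the first case and the Poincaré inequality in the second. We obtain a $C\epsilon$-net $\varphi_0,\dots,\varphi_{M-1}$ of piecewise constant functions, bounded by $J^{t/2}$. Since $J$ is polylogarithmic, $MJ^t\le S$ for large $n$. In what follows $K=\lfloor S^{1/t}\rfloor$, so that $K^{-r}\epsilon\le C(S\log n)^{-r/t}$.

**Proof of claim 1.** Extend $f$ to $\mathbb R^t$ with Hölder norm at most $CB$ (Stein, 1970, Chapter VI). For $l=0,\dots,2t$, make the change of variable

$$z=Kx+\frac l{J(2t+1)}(1,\dots,1)\in[0,K+1)^t.$$

On the cell $j+[0,1]^t$, subtract from $f$ its Taylor polynomial $Q_j$ at $z=j$. As a function of $u=z-j$, the remainder has Hölder norm at most $CK^{-r}$. It is therefore within $CK^{-r}\epsilon$ of $CK^{-r}\varphi_{\iota(j)}$ for some $\iota(j)$. Apply (12), with $K+1$ in place of $K$ and $\delta=1/(2t+1)$. We get a chain $g_l$ with $|g_l(x)-f(x)|\le CK^{-r}\epsilon$ whenever (13) holds.

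For fixed $x$ and $i$, the inequality $\{JKx_i+l/(2t+1)\}>1-\delta$ holds for at most one $l$. Thus at least $t+1$ of the $2t+1$ values $g_l(x)$ are accurate, and so is their median $g(x)$. This use of medians follows Lu et al. (2021) and Siegel (2023).

**Proof of claim 2.** Take $t=D_0$ and $z=Kx$, and put $f_j(u)=f((j+u)/K)$ on $[0,1]^t$. Let $|\cdot|_r$ denote the top-order seminorm of $W_2^r$. By the Bramble–Hilbert lemma, valid also for fractional $r$ (Dupont and Scott, 1980), there are polynomials $Q_j$ of degree less than $r$ such that

$$s_j:=\|f_j-Q_j\|_{W_2^r}\le C|f_j|_r.$$

Scaling, and superadditivity of $|\cdot|_r^2$ over disjoint cells, give $\sum_js_j^2\le CK^{t-2r}$. In particular the $s_j$ and the coefficients of the $Q_j$ are polynomially bounded. Choose $\iota(j)$ with $\|f_j-Q_j-s_j\varphi_{\iota(j)}\|_{\mathbb L_2}\le Cs_j\epsilon$. Then

$$
\int_{\mathcal X}\big(f(x)-\Psi(Kx)\big)^2dx\le CK^{-t}\epsilon^2\sum_js_j^2\le CK^{-2r}\epsilon^2.
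$$

Compute $\Psi(Kx)$ by a chain, with $\delta$ negligible, and clip the result to $[-B,B]$. The set where (13) fails has measure at most $t\delta$, and the error there is at most $2B$. Its contribution is negligible. $\square$

### A.6 Proof of Theorem 6

Put $S=n\phi_n/\log n$. Since $n\phi_n$ is a power of $n$ with exponent in $(0,1)$, Proposition 5 applies for large $n$. We first find a chain $g$ of cost $O(S)$ with $\|g\|_\infty\le B$ and $\|g-f_{\mathbf P}\|^2_{\mathbb L_2(\mu)}\le C\phi_n$.

For $\mathcal W^r(B)$, this is claim 2 of Proposition 5, because $\mu$ has a bounded density and $(n\phi_n)^{-2r/D_0}=\phi_n$.

For $\mathcal G$, approximate each coordinate of each $f_i$ by claim 1, with error $\epsilon_i\le C(n\phi_n)^{-r_i/t_i}$. Clip each approximation to the range of that coordinate, and compose. Since $f_l$ is Hölder with exponent $\min(r_l,1)$, and $n\phi_n\ge n^{t_i/(2r_i^*+t_i)}$ for every $i$,

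$$
\|g-f_{\mathbf P}\|_\infty\le C\sum_i\epsilon_i^{\,r_i^*/r_i}\le C\sum_i(n\phi_n)^{-r_i^*/t_i}\le C\phi_n^{1/2}.
$$

We now check (3) with $\varepsilon=1/n$. By (7), $W^22^W\ge n$, so $\log n\le CW$. Hence $\max_ik_i\le W/16+C\le W/8$ for large $n$. By (6) and (7), $H\le C\log n$ and

$$
\mathsf N/W+H\le C(S/W^2+\log n)\le C(LS/n+\log n)=o(L).
$$

Thus (3) holds for large $n$. Finally, (6) gives

$$
(\mathsf D+W+H)H+W(\mathsf K+B^2)\le C(S+W)\log n=C(n\phi_n+W\log n).
$$

The result follows from Theorem 2 and Corollary 3. $\square$

### A.7 Proof of Proposition 7

For $k\ge1$ we have $\operatorname{Cov}(\chi_k,\chi_k^2)=\mathbb E\chi_k$ and $\operatorname{Var}(\chi_k^2)=2k$. The Cauchy–Schwarz inequality gives $k-\operatorname{Var}\chi_k\le2k\operatorname{Var}\chi_k$, so $\operatorname{Var}\chi_k\ge1/3$. Conditioning on $K$, we get $\operatorname{Var}|\sigma(\zeta)|_2\ge1/4$. Since $\mathbb E|\sigma(\zeta)|_2^2=W/2$ and $\rho^2\le2/W$,

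$$
\rho\,\mathbb E|\sigma(\zeta)|_2\le\Big(1-\frac1{2W}\Big)^{1/2}\le e^{-1/(4W)}.
$$

Fix $x,x'\in\mathcal X$ and a point of the segment joining them. Almost surely no pre-activation vanishes at this point. The derivative of $f_{\boldsymbol w}$ in the direction $x-x'$ is then

$$a^\top\Pi_LG_L\cdots\Pi_1G_1(x-x'),$$

where $\Pi_\ell$ marks the positive pre-activations of layer $\ell$.

Let $\ell\ge2$, and let $u$ be a vector determined by the earlier layers. Given those layers, the pairs formed by $(G_\ell u)_j$ and the $j$-th pre-activation are independent over $j$ and jointly symmetric. Hence $|\Pi_\ell G_\ell u|_2$ has the conditional law of $\rho|u|_2|\sigma(\zeta)|_2$. Taking expectations layer by layer and integrating along the segment, we obtain

$$
\int|f_{\boldsymbol w}(x)-f_{\boldsymbol w}(x')|\,\pi(d\boldsymbol w)\le2\sqrt{WD_0}\;e^{-(L-1)/(4W)}.
$$

The density of $\pi_n$ with respect to $\pi$ is at most $\exp\{\beta^{-1}\sum_i(|Y_i|+B)^2\}=e^{O_{\mathbf P}(n)}$. Since clipping is 1-Lipschitz, $W\le n$ and $L/(nW)\to\infty$, it follows that

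$$\sup_{x,x'\in\mathcal X}|\hat f_n(x)-\hat f_n(x')|\to0\quad\text{in probability}.$$

Thus $\hat f_n$ is asymptotically constant. Every constant is at squared $\mathbb L_2(\mu)$-distance at least $\operatorname{Var}_\mu(f_{\mathbf P})$ from $f_{\mathbf P}$, and the claim follows. $\square$
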